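\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kpar}{K_{\rm par}}
\newcommand{\Cpar}{\C_{\rm par}}
\DeclareMathOperator{\Irr}{Irr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Partial group algebras of abelian and nilpotent groups]{Partial Group Algebras of Abelian and Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite abelian group is determined, among all groups, by its partial group algebra over any nonzero commutative ring $K$. That is, if $G$ is finite abelian and $\kpar(G)\simeq\kpar(H)$ for a group $H$, then $G\simeq H$. This answers the commutativity question of Dokuchaev, Exel and Piccione for groups of every order. We also prove that the partial group algebra of a finite group detects nilpotency, and we reduce the complex isomorphism problem for nilpotent groups to their Sylow subgroups.
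\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group and let $K$ be a commutative ring with $1\ne0$. The partial group algebra $\kpar(G)$ is the unital $K$-algebra with one generator $[g]$ for each $g\in G$ and with defining relations
\[
[1]=1,\qquad [g^{-1}][g][h]=[g^{-1}][gh],\qquad [g][h][h^{-1}]=[gh][h^{-1}].
\]
Its modules are the partial representations of $G$, a notion which comes from the work of Exel \cite{E} and of Quigg and Raeburn \cite{QR} on operator algebras.

Dokuchaev, Exel and Piccione \cite{DEP} proved that two finite abelian groups are isomorphic as soon as their partial group algebras over an integral domain of characteristic zero are. In this theorem \emph{both} groups are assumed to be abelian. For ordinary group algebras the assumption on the second group would be automatic. But $\kpar(G)$ is rarely commutative, and it gives no evident sign of whether $G$ is. For instance, by \cite[Section 5]{DEP},
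\begin{align*}
\Cpar(\Z_6)&\simeq12\,\C\oplus4\,M_2(\C)\oplus3\,M_3(\C)\oplus2\,M_4(\C)\oplus M_5(\C),\\
\Cpar(S_3)&\simeq12\,\C\oplus8\,M_2(\C)\oplus3\,M_3(\C)\oplus M_4(\C)\oplus M_5(\C),
\end{align*}
so the larger center belongs to the nonabelian group. The paper \cite{DEP} ends with the question of how to recognize the commutativity of $G$ from $\kpar(G)$.

Our main result, Theorem~\ref{thm:main}, removes every hypothesis on the second group and on the coefficients. \emph{Suppose that $G$ is a finite group, $H$ is any group, and $\kpar(G)\simeq\kpar(H)$ for some nonzero commutative ring $K$. If $G$ is abelian, then $H\simeq G$. If $G$ is nilpotent, then so is $H$.} For a nilpotent group $G$ which is not a $2$-group we also give a complete set of invariants of $\Cpar(G)$ in terms of the Sylow subgroups, and we show that $\Cpar(G)$ determines $\C G$ (Theorem~\ref{thm:classification}).

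The isomorphism problem has been taken up several times since \cite{DEP}. Dokuchaev and Polcino Milies \cite{DM} showed that in characteristic $p$ the partial group algebra determines the group algebra of a Sylow $p$-subgroup, and they extended the theorem on pairs of abelian groups to the modular case. They also showed that $\Z_{\rm par}(G)$ determines $\Z G$. Dokuchaev and Sim\'on studied the invariants of partial group algebras of $p$-groups in \cite{DS1}. In \cite{DS2} they treated the commutativity question and obtained a series of invariants for groups of odd order, among them the numbers of Sylow subgroups. For these two papers we rely on the survey \cite{D}, which singles out even order as the much harder case. We claim no novelty for the recognition of commutativity or nilpotency in odd order. To our knowledge both questions were open for groups of arbitrary order. Our proofs do not use \cite{DS1,DS2}.

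We start from the idea of \cite[Proposition 4.1]{DEP}, which is to count the simple modules whose dimension is prime to $|G|$. This is not enough in even order, as the two algebras displayed above show. For a nilpotent group we locate the first place where the count can fail. What remains are the $2$-groups and certain extensions of an abelian group by a $p$-group. The extensions are excluded by an inequality for the number of one-dimensional modules, followed by one further multiplicity. For a $2$-group the algebra determines the value at $-1$ of a polynomial whose values at $2^{1-2g}$ count epimorphisms from surface groups. The power of $3$ in this invariant bounds the number of generators of the group, and that turns out to be sufficient.

\section{Basic definitions}\label{sec:basic}

Isomorphisms of algebras are always $K$-linear. For a finite group $G$ we write $G'$ for the commutator subgroup, $\Phi(G)$ for the Frattini subgroup, $\Irr(G)$ for the set of irreducible complex characters, and $\nu_p(G)$ for the number of Sylow $p$-subgroups. If $G$ is nilpotent, $G_p$ is its Sylow $p$-subgroup. The $p$-part of a positive integer $n$ is $n_p$. We put
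\[
\alpha(G)=(G:G'),\qquad \beta_m(G)=\sum_{S\le G,\ |S|=m}\alpha(S);
\]
the numbers $\beta_m$ were introduced in \cite{DEP}.

Let $A$ be a subset of $G$ containing $1$. Set $S(A)=\{g\in G:gA=A\}$ and $m(A)=|A|/|S(A)|$. The sets $a^{-1}A$ with $a\in A$ form the \emph{class} of $A$, which has exactly $m(A)$ members. We use the following results.

\begin{theorem}[\cite{DEP}]\label{thm:DEP}
Let $G$ be a group of finite order $N$ and let $K$ be a field.
\begin{itemize}
\item[(a)] The algebra $\kpar(G)$ has dimension $2^{N-2}(N+1)$, and
\begin{equation}\label{eq:dec}
\kpar(G)\simeq\bigoplus_A M_{m(A)}\big(KS(A)\big),
\end{equation}
where $A$ runs through representatives of the classes.
\item[(b)] If $G$ and $H$ are finite abelian and $\Cpar(G)\simeq\Cpar(H)$, then $G\simeq H$.
\end{itemize}
\end{theorem}

Part (a) is contained in Section 2 and the proof of Theorem 3.2 of \cite{DEP}, and part (b) is Theorem 4.4 there. The group algebra $KH$ is a quotient of $\kpar(H)$ for every group $H$. Hence, in the setting of (a), an isomorphism $\kpar(G)\simeq\kpar(H)$ forces $H$ to be finite of order $N$.

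Let $\mu$ be the M\"obius function of the subgroup lattice. By Hall \cite{Hall}, $\mu(S,B)=0$ unless $S\supseteq\Phi(B)$. If $B$ is a $p$-group and $S\supseteq\Phi(B)$ has index $p^i$, then $\mu(S,B)=(-1)^ip^{i(i-1)/2}$.

\begin{definition}
For finite groups $B$, $G$ and positive integers $d$, $e$ we set
\[
u_B(d)=\sum_{S\le B}\ \sum_{\substack{\chi\in\Irr(S)\\ (B:S)\chi(1)=d}}\mu(S,B)\,\chi(1),
\qquad
U_G(d,e)=\sum_{\substack{B\le G\\ (G:B)=e}}u_B(d).
\]
\end{definition}

Character degrees divide the group order, so $U_G(d,e)=0$ unless $de$ divides $N=|G|$. Also $u_B(1)=\alpha(B)$, so that $U_G(1,e)=\beta_{N/e}(G)$. Since $\sum_{S\le B\le G}\mu(S,B)=0$ for $S\ne G$, we have
\begin{equation}\label{eq:degrees}
\sum_{de=n}U_G(d,e)=n\cdot\big|\{\chi\in\Irr(G):\chi(1)=n\}\big|.
\end{equation}
If $X$ and $Y$ have coprime orders, then the subgroups of $X\times Y$, their irreducible characters and the M\"obius function all split as products. Therefore
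\begin{equation}\label{eq:mult}
U_{X\times Y}(d_1d_2,e_1e_2)=U_X(d_1,e_1)\,U_Y(d_2,e_2)
\end{equation}
for divisors $d_1,e_1$ of $|X|$ and $d_2,e_2$ of $|Y|$. In particular, for nilpotent $G$ the number $\beta_m(G)$ is a positive multiplicative function of the divisor $m$ of $N$.

\section{On the multiplicities of the Wedderburn components}\label{sec:mult}

Let $a_n(G)$ be the multiplicity of $M_n(\C)$ in $\Cpar(G)$. We first express it through $U_G$. The formula comes from M\"obius inversion of the count in the proof of \cite[Theorem 3.2]{DEP}.

\begin{proposition}\label{prop:an}
For every finite group $G$ and every $n\ge1$,
\begin{equation}\label{eq:an}
n\,a_n(G)=\sum_{d\mid n}\sum_{e}\binom{e-1}{n/d-1}U_G(d,e).
\end{equation}
In particular, $a_1(G)=\sum_m\beta_m(G)$.
\end{proposition}

\begin{proof}
The class of $A$ has $m(A)$ members. So \eqref{eq:dec} shows that $n\,a_n(G)$ is the sum of $\chi(1)$ over all pairs $(A,\chi)$ with $1\in A\subseteq G$, $\chi\in\Irr(S(A))$ and $m(A)\chi(1)=n$.

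Fix $S\le G$ and $\chi\in\Irr(S)$. We must count the sets $A\ni1$ of size $k=n|S|/\chi(1)$ with $S(A)=S$. For $S\le B\le G$ put $d=(B:S)\chi(1)$, so that $k/|B|=n/d$. The sets $A\ni1$ of size $k$ with $S(A)\supseteq B$ are unions of right cosets of $B$. Their number is $\binom{(G:B)-1}{n/d-1}$ if $d\mid n$, and zero otherwise. Multiplying by $\mu(S,B)$ and summing over $B$ gives the number of sets with $S(A)=S$, and \eqref{eq:an} follows.
\end{proof}

Whenever $G$ and $H$ are groups of order $N$ with $\Cpar(G)\simeq\Cpar(H)$, we write
\[
\Delta(d,e)=U_H(d,e)-U_G(d,e),\qquad
\delta(e)=\Delta(1,e)=\beta_{N/e}(H)-\beta_{N/e}(G).
\]
Proposition~\ref{prop:an} gives
\begin{equation}\label{eq:rel}
\sum_{d\mid n}\sum_{e}\binom{e-1}{n/d-1}\Delta(d,e)=0\qquad(n\ge1).
\end{equation}
If $n$ is prime to $N$, only $d=1$ contributes. Thus $f=\delta$ satisfies
\begin{equation}\label{eq:coprime}
\sum_{e\mid N}\binom{e-1}{n-1}f(e)=0\qquad\text{for all $n\ge1$ prime to $N$.}
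\end{equation}

\begin{lemma}\label{lem:gap}
Let $f$ be a nonzero function on the divisors of $N$ which satisfies \eqref{eq:coprime}, and let $E$ be the largest divisor with $f(E)\ne0$.
\begin{itemize}
\item[(a)] If $1\le n\le E$ and $n$ is prime to $N$, then $f(e)\ne0$ for some divisor $e$ of $N$ with $n\le e<E$. In particular $E>1$.
\item[(b)] If every prime divisor of $N$ divides $E$, then $N$ is a power of $2$.
\item[(c)] Suppose that $p$ is a prime dividing $N$ but not $E$, and that $E_q=N_q$ or $E_q>p$ for every prime $q\ne p$. Then $E-1$ divides $N_p$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the term $e=E$ of \eqref{eq:coprime} is nonzero, so some other term is nonzero too. In (b), the number $E-1$ is prime to $N$, and it divides $N$ by (a). Hence $E=2$.

In (c), every prime divisor of $N$ other than $p$ divides $E$, so it is enough to show that $E-1$ divides $N$. Suppose that it does not. By (a) it is not prime to $N$, whence $E\equiv1\pmod p$. Now $E-p$ is positive and prime to $N$, so (a) gives a divisor $E-i$ of $N$ with $2\le i\le p$. This divisor is prime to $p$. For $q\ne p$ we have $(E-i)_q\le E_q$: this is clear if $E_q=N_q$, and if $E_q>p\ge i$ then $E_q$ does not divide $E-i$. Thus $E-i$ is a proper divisor of $E$, and $E\le2i\le2p$. It follows that $E-1=p$, which does divide $N$, a contradiction.
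\end{proof}

For $2$-groups the system \eqref{eq:rel} takes a simple form.

\begin{lemma}\label{lem:two}
Let $G$ and $H$ be finite $2$-groups with $\Cpar(G)\simeq\Cpar(H)$. Then $\Delta(d,e)=0$ for $e\ge4$, and for every power $d$ of $2$,
\begin{equation}\label{eq:two}
\Delta(d,1)+\Delta(d,2)+\Delta(d/2,2)=0,
\end{equation}
where the last term is omitted if $d=1$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(d,E)\ne0$ with $E\ge4$. Choose first $d$ minimal and then $E$ maximal, and take $n=d(E-1)$ in \eqref{eq:rel}. A power $d'\ne d$ of $2$ which divides $n$ satisfies $d'<d$ and $n/d'\ge6$, so it contributes nothing. For $d$ itself only $e=E$ contributes. Hence $(E-1)\Delta(d,E)=0$, a contradiction. Now \eqref{eq:two} is the case $n=d$ of \eqref{eq:rel}.
\end{proof}

The numbers $u_B(d)$ also satisfy relations of a different origin.

\begin{lemma}\label{lem:surface}
Let $g\ge0$ be an integer. If the finite group $B$ cannot be generated by $2g$ elements, then $\sum_du_B(d)\,d^{1-2g}=0$.
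\end{lemma}

\begin{proof}
By the Frobenius--Mednykh formula, the number of solutions of the equation $[x_1,y_1]\cdots[x_g,y_g]=1$ in a finite group $S$ is $|S|^{2g-1}\sum_{\chi\in\Irr(S)}\chi(1)^{2-2g}$. For $g=0$ both numbers are $1$. By M\"obius inversion, the number of solutions in $B$ which generate $B$ is
\[
\sum_{S\le B}\mu(S,B)\,|S|^{2g-1}\sum_{\chi\in\Irr(S)}\chi(1)^{2-2g}
=|B|^{2g-1}\sum_du_B(d)\,d^{1-2g}.
\]
(See \cite{J} for the formula and for this way of counting epimorphisms.) By hypothesis there are no such solutions.
\end{proof}

\section{The Isomorphism Problem. Nilpotent Groups}\label{sec:nilpotent}

In this section the coefficients are complex. We begin with the information carried by the numbers $\beta_m$.

\begin{lemma}\label{lem:sylow}
Let $P$ be a Sylow $p$-subgroup of a finite group $H$, with $|P|=p^a$.
\begin{itemize}
\item[(a)] We have $\beta_{p^a}(H)=\nu_p(H)\alpha(P)$. This is a power of $p$ if and only if $P$ is normal.
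\item[(b)] Let $P$ be normal and let $k$ be prime to $p$. Then $\beta_{p^ak}(H)\le\beta_{p^a}(H)\beta_k(H)$, with equality if and only if every subgroup of order $k$ centralizes $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Sylow's theorems. In (b), the Schur--Zassenhaus theorem shows that $S\mapsto PS$ maps the subgroups of order $k$ onto those of order $p^ak$. Moreover $\alpha(PS)\le\alpha(P)\alpha(S)$, which gives the inequality. If every $S$ centralizes $P$, then $PS=P\times S$, the map is bijective, and equality holds. If some $S$ does not centralize $P$, then it is not normal in $PS$. So the map is not injective and the inequality is strict.
\end{proof}

The next lemma handles the cases which Lemma~\ref{lem:gap} will leave open.

\begin{lemma}\label{lem:split}
Let $H=L\rtimes P$, where $|P|=p^a$ and $L$ is abelian of order $\ell$ prime to $p$. Let $G$ be a nilpotent group with $\Cpar(G)\simeq\Cpar(H)$. Suppose that $\beta_m(G)=\beta_m(H)$ for all $m\mid\ell$ and for all $m=p^j$ with $j<a$. Then $P$ centralizes $L$.
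\end{lemma}

\begin{proof}
Suppose not, so that $a\ge1$ and $\ell\ge3$. Write $G=L_0\times P_0$ with $P_0=G_p$. The group $L_0$ is abelian, because $\alpha(L_0)=\beta_\ell(H)=\ell$. Put $\sigma=\sum_{T\le L}|T|$.

We first compare $a_1(G)$ with $a_1(H)$. Every subgroup $X$ of $H$ satisfies $LX=LS$ for a unique $S\le P$. For given $S$, the $p$-subgroups among these $X$ are the Sylow $p$-subgroups of $LS$. Hence the hypothesis gives
\begin{equation}\label{eq:a1G}
a_1(G)=\sigma\Big(\alpha(P_0)+\sum_{S<P}\nu_p(LS)\,\alpha(S)\Big).
\end{equation}
Now fix $S\le P$. By coprime action $L=L_1\times L_2$, where $L_1=[L,S]$ and $L_2=C_L(S)$. If $LX=LS$, then $T=X\cap L$ is $S$-invariant, so $T=T_1\times T_2$ with $T_i\le L_i$. For given $T$, the possible groups $X/T$ are the Sylow $p$-subgroups of $LS/T$. There are $(L_1:T_1)$ of them, and each such $X$ is conjugate to $TS$, so that $\alpha(X)=|T_2|\,\alpha(S)$. In an abelian group there are as many subgroups of index $k$ as of order $k$. Summing over all $T_1\le L_1$ and $T_2\le L_2$, invariant or not, we obtain
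\[
\sum_{LX=LS}\alpha(X)\le\alpha(S)\sum_{T_1,T_2}(L_1:T_1)\,|T_2|
=\alpha(S)\sum_{T_1,T_2}|T_1|\,|T_2|\le\sigma\,\alpha(S).
\]
Thus $a_1(H)\le\sigma\sum_{S\le P}\alpha(S)$. Together with \eqref{eq:a1G} this yields
\begin{equation}\label{eq:ineq}
\alpha(P_0)+\sum_{S<P}\big(\nu_p(LS)-1\big)\alpha(S)\le\alpha(P).
\end{equation}
A maximal subgroup $S$ of $P$ has $\alpha(S)\ge\alpha(P)/p$. If it did not centralize $L$, we would have $\nu_p(LS)-1\ge p$, against \eqref{eq:ineq}. So $C=C_P(L)$ is the only maximal subgroup of $P$. Hence $P$ is cyclic and $C$ is central in $H$.

It follows that $\beta_{p^j}(P_0)=\beta_{p^j}(H)=p^j$ for $j<a$. Thus $P_0$ has a single subgroup of order $p$, and it is cyclic or generalized quaternion. In the second case $a\ge3$ and $\beta_4(P_0)>4$. So $P_0$ is cyclic as well.

We now take $n=p(\ell-1)$ in \eqref{eq:rel}. Since $n$ is prime to $\ell$, only pairs $(d,e)$ in which $d$ is a power of $p$ can contribute.

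Suppose that $p\mid e$. The subgroups of index $e$ in $H$ lie in $L\times C$, and those in $G$ lie in $L_0\times\Phi(P_0)$. Here $C\simeq\Phi(P_0)$, and $L$ and $L_0$ have the same numbers $\beta_m$. So $\Delta(d,e)=0$ by \eqref{eq:mult}.

Suppose that $e\mid\ell$ and $p^2\mid d$, and let $B\le H$ have index $e$. Then $C\subseteq\Phi(B)$. Indeed, a subgroup $M$ with $MC=B$ maps onto the cyclic group $H/L$, so it contains a Sylow $p$-subgroup of $H$, and therefore contains $C$. Let $\mu(S,B)\ne0$, so that $S\supseteq C$, and let $\chi\in\Irr(S)$. If $S\le L\times C$, then $\chi(1)=1$ and $(B:S)_p=p$. Otherwise $(B:S)$ is prime to $p$ and $S$ has an abelian subgroup of index $p$, so that $\chi(1)\le p$. In neither case does $p^2$ divide $(B:S)\chi(1)$. Hence $U_H(d,e)=0$, and the same argument gives $U_G(d,e)=0$.

There remain the pairs with $e\mid\ell$ and $d\in\{1,p\}$. The binomial coefficient in \eqref{eq:rel} vanishes unless $n/d\le e$. As $\ell\ge3$, this leaves only $(d,e)=(p,\ell)$. Therefore
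\begin{equation}\label{eq:last}
0=(\ell-1)\Delta(p,\ell)=(\ell-1)\big(\nu_p(H)-1\big)u_P(p).
\end{equation}
Since $u_P(p)=-p^{a-1}$, the subgroup $P$ is normal. Then it centralizes $L$, a contradiction.
\end{proof}

We need a well-known elementary fact.

\begin{lemma}\label{lem:catalan}
If $q^b=p^c+1$ with $p,q$ prime, $c\ge0$ and $b\ge3$, then $q=2$ and $c=1$.
\end{lemma}

\begin{proof}
Let $p=2$. For odd $b$, the number $(q^b-1)/(q-1)>1$ would be an odd divisor of $2^c$. For even $b$, both $q^{b/2}\pm1$ would be powers of $2$, so $q^b=9$. Hence $p$ is odd and $q=2$. Reduction modulo $4$ shows that $c$ is odd. Then $(p^c+1)/(p+1)$ is an odd divisor of $2^b$, so $c=1$.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
Let $G$ be a finite nilpotent group whose order $N$ is not a power of $2$, and let $\Cpar(G)\simeq\Cpar(H)$. Then $\beta_m(G)=\beta_m(H)$ for all $m$, and $H$ is nilpotent.
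\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sylow}(a) the first assertion implies the second. Suppose that the first fails, and let $m$ be minimal with $\beta_m(G)\ne\beta_m(H)$. Then $E=N/m$ is the largest divisor with $\delta(E)\ne0$. By Lemma~\ref{lem:gap}(b), some prime divisor $p$ of $N$ does not divide $E$. Write $m=p^ak$, where $p^a=N_p$, and let $P$ be a Sylow $p$-subgroup of $H$.

We claim that \emph{if $k>1$, then $P$ is normal and $k$ is a power of a prime $q$ with $\nu_q(H)>1$.} Normality follows from the minimality of $m$ and Lemma~\ref{lem:sylow}(a). For every divisor $k'$ of $k$, minimality also gives
\[
\beta_{p^ak'}(G)=\beta_{p^a}(G)\beta_{k'}(G)=\beta_{p^a}(H)\beta_{k'}(H).
\]
By Lemma~\ref{lem:sylow}(b), some subgroup of order $k$ does not centralize $P$, while all subgroups whose order is a proper divisor of $k$ do. A finite group is generated by its Sylow subgroups, so $k$ is a power of a prime $q$. A normal Sylow $q$-subgroup would centralize $P$, so $\nu_q(H)>1$. This proves the claim.

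\smallskip
\noindent\emph{Case 1: $\nu_q(H)>1$ for some prime $q\ne p$.}
By the claim we may choose $q$ so that $k$ is a power of $q$, possibly $k=1$. Let $N_q=q^b$. Since $\beta_{q^b}(G)\ne\beta_{q^b}(H)$, we have $q^b>m$, that is, $E_q>p^a$. Lemma~\ref{lem:gap}(c) applies and gives
\[
p^a<E_q\le E\le p^a+1.
\]
Put $\ell=p^a$. Then $E=\ell+1$ is a power of $q$, and $N=\ell q^b$. Now $p$ divides $\nu_q(H)$, while $\beta_{q^b}(G)$ is a power of $q$. So $\delta(\ell)=\beta_{q^b}(H)-\beta_{q^b}(G)$ is prime to $p$. Also $\ell\ne2$, since subgroups of index $2$ are normal.

Suppose that $\ell\ge4$. Take $n=\ell-1$ if $\ell$ is even, and $n=\ell-2$ if $\ell$ is odd, in which case $q=2$. Then $n>1$ is prime to $N$. For odd $\ell$ the number $\ell-1$ does not divide $N$, because it is prime to $p$, greater than $2$ and congruent to $2$ modulo $4$. So $\ell$ and $\ell+1$ are the only divisors of $N$ in $[n,E]$, and \eqref{eq:coprime} reduces to
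\[
\ell\,\delta(\ell+1)+(\ell-n+1)\,\delta(\ell)=0.
\]
Hence $\ell$ divides $\ell-n+1\in\{2,3\}$, which is absurd.

Thus $\ell=3$, $E=4$ and $N=3\cdot2^b$ with $b\ge2$. The Sylow $3$-subgroup of $H$ is normal. For $b>2$ this follows from the claim, and for $b=2$ it holds because a group of order $12$ has a normal Sylow subgroup. For $j<b$ we have $N/2^j>E$, so $\beta_{2^j}(G)=\beta_{2^j}(H)$. Lemma~\ref{lem:split}, applied with the prime $2$ and $L\simeq\Z_3$, gives $\nu_2(H)=1$. This is a contradiction.

\smallskip
\noindent\emph{Case 2: $\nu_q(H)=1$ for all primes $q\ne p$.}
Now $k=1$ and $m=p^a$. We have $H=L\rtimes P$ and $G=L_0\times P_0$, where $L$ and $L_0$ are nilpotent of order $\ell=E$. By Lemma~\ref{lem:gap}(c),
\[
\ell=p^c+1,\qquad 0\le c\le a.
\]
The proper divisors $j$ of $\ell$ are smaller than $m$, so they satisfy
\begin{equation}\label{eq:betaL}
\beta_j(L_0)=\beta_j(L).
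\end{equation}
This also holds for $j=\ell$ if $\ell$ is not a prime power, by multiplicativity. It holds for $j=\ell$ if $\ell$ is a prime or the square of a prime, since both groups are then abelian. By Lemma~\ref{lem:catalan}, the only other possibility is
\begin{equation}\label{eq:mersenne}
\ell=p+1=2^b,\qquad b\ge3.
\end{equation}

Assume first that $P$ centralizes $L$. Then $\delta(E)=\alpha(P)-\alpha(P_0)\ne0$, so $a\ge3$. In the situation \eqref{eq:mersenne} we therefore have $\ell<m$. Thus \eqref{eq:betaL} always holds for all $j\mid\ell$, and $a_1(L)=a_1(L_0)$. From $a_1(L)a_1(P)=a_1(L_0)a_1(P_0)$ we get $a_1(P)=a_1(P_0)$. But $a_1(P)-a_1(P_0)=\delta(E)$ by the minimality of $m$, a contradiction.

Assume next that $P$ does not centralize $L$ and that $\ell$ is a prime power. In the situation \eqref{eq:mersenne}, $P$ has an orbit of length $p$ on $L\setminus\{1\}$, so $L$ has exponent $2$. By \eqref{eq:betaL} with $j=2$, so does $L_0$. Thus $L$ and $L_0$ are abelian in all cases, and \eqref{eq:betaL} holds for all $j\mid\ell$. This contradicts Lemma~\ref{lem:split}.

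Assume finally that $P$ does not centralize $L$ and that $\ell$ is not a prime power. Every Sylow subgroup $Q$ of $L$ has $|Q|\le\ell/2<p^c$. Since $P$ acts nontrivially on one of them, $c\ge2$. As $|Q|\,p^{a-c}<m$, we have
\[
\beta_{|Q|p^{a-c}}(H)=\beta_{|Q|}(H)\,\beta_{p^{a-c}}(H).
\]
By Lemma~\ref{lem:sylow}(b), every subgroup $S$ of order $p^{a-c}$ centralizes every $Q$, and hence $L$. So the subgroups of $H$ of index $p^c$ are the products $L\times S$, and
\[
\beta_{\ell p^{a-c}}(H)=\beta_\ell(L)\,\beta_{p^{a-c}}(H)=\beta_{\ell p^{a-c}}(G).
\]
In other words, $\delta(\ell-1)=0$. The number $\ell-p$ is prime to $N$, so Lemma~\ref{lem:gap}(a) gives a divisor $\ell-i$ of $N$ with $2\le i\le p$. It is prime to $p$, so it divides $\ell$. Then $\ell\le2p<p^2+1$, which contradicts $c\ge2$.
\end{proof}

With nilpotency established, all the numbers $U_G(d,e)$ can be recovered.

\begin{theorem}\label{thm:classification}
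Let $G$ be a finite nilpotent group whose order $N$ is not a power of $2$, and let $H$ be a group of order $N$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Cpar(G)\simeq\Cpar(H)$;
\item[(b)] $H$ is nilpotent and $U_{G_p}=U_{H_p}$ for all primes $p$;
\item[(c)] $H$ is nilpotent, $\Cpar(G_p)\simeq\Cpar(H_p)$ for all primes $p$, and $\C G_2\simeq\C H_2$.
\end{itemize}
These conditions imply $\C G\simeq\C H$.
\end{theorem}

\begin{proof}
Assume (a). Then $H$ is nilpotent and $\Delta(1,\cdot)=0$ by Proposition~\ref{prop:nilpotent}. For divisors $d,e$ of $N_p$ we have $U_{G_p}(d,e)=U_G(d,eN/N_p)$, and likewise for $H$. So (b) will follow if $\Delta=0$. Suppose that $d$ is minimal such that $f=\Delta(d,\cdot)\ne0$. By \eqref{eq:mult} and minimality, $d$ is a power of a prime $p$, and
\[
f(e_1e_2)=\big(U_{H_p}(d,e_1)-U_{G_p}(d,e_1)\big)\,\beta_{\ell/e_2}(G)
\]
for $e_1\mid N_p$ and $e_2\mid\ell=N/N_p$. The last factor is positive. If $n$ is prime to $N$, the common divisors of $dn$ and $N$ are the divisors of $d$. So \eqref{eq:rel}, taken at $dn$, shows that $f$ satisfies \eqref{eq:coprime}. The largest $E$ with $f(E)\ne0$ has the form $p^j\ell$, and $j=0$ by Lemma~\ref{lem:gap}(b). Hence only $e_1=1$ gives nonzero values of $f$, and these all have the same sign. This contradicts \eqref{eq:coprime} for $n=1$.

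By \eqref{eq:degrees}, \eqref{eq:mult} and \eqref{eq:an}, condition (b) implies (a), (c) and $\C G\simeq\C H$.

Assume (c). For odd $p\mid N$, the implication (a)$\Rightarrow$(b) applied to $G_p$ gives $U_{G_p}=U_{H_p}$. For the pair $G_2,H_2$, Lemma~\ref{lem:two} and \eqref{eq:degrees} give $\Delta(d,1)+\Delta(d/2,2)=0$. Then \eqref{eq:two} gives $\Delta(d,2)=0$ for all $d$, and so $\Delta(d,1)=0$ too. This proves (b).
\end{proof}

\section{The Isomorphism Problem. Abelian Groups}\label{sec:abelian}

It remains to treat $2$-groups and modular coefficients. For a $2$-group, \eqref{eq:two} does not separate the group from its maximal subgroups, and here Lemma~\ref{lem:surface} is needed.

\begin{proposition}\label{prop:2groups}
If $G$ is a finite abelian $2$-group and $\Cpar(G)\simeq\Cpar(H)$, then $H$ is abelian.
\end{proposition}

\begin{proof}
Let $N=|G|$, and let $r$ and $s$ be the minimal numbers of generators of $G$ and $H$. We first prove that
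\begin{equation}\label{eq:rank}
s\le r+1.
\end{equation}
For a $2$-group $B$ put $F_B(t)=\sum_{i\ge0}u_B(2^i)\,t^i\in\Z[t]$. By \eqref{eq:two},
\[
F_H(t)-F_G(t)=-(1+t)\sum_{i\ge0}\Delta(2^i,2)\,t^i,
\]
so $F_H(-1)=F_G(-1)$. We compare the $3$-adic valuations $v$ of these numbers. For $g\ge0$ put $v_g=v(1+2^{1-2g})=v(1+2^{2g-1})$. Then $v_g\ge1$, because $2\equiv-1\pmod3$.

By Lemma~\ref{lem:surface}, $F_H$ vanishes at $2^{1-2g}$ whenever $0\le2g<s$. So the monic polynomial $\prod_{0\le2g<s}(t-2^{1-2g})$ divides $F_H$ in $\Z[\frac12][t]$, and
\[
v\big(F_H(-1)\big)\ge\sum_{0\le2g<s}v_g.
\]
For the abelian group $G$, Hall's formula for $\mu$ and the Gaussian binomial theorem give
\[
F_G(t)=\sum_{i=0}^r(-1)^i2^{i(i-1)/2}\genfrac{[}{]}{0pt}{}{r}{i}_2\frac{N}{2^i}\,t^i
=N\prod_{i=0}^{r-1}\big(1-2^{i-1}t\big).
\]
For odd $i$ we have $1+2^{i-1}\equiv2\pmod3$. Hence
\[
v\big(F_G(-1)\big)=\sum_{0\le2g<r}v_g.
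\]
So there is no even integer $2g$ with $r\le2g<s$, which proves \eqref{eq:rank}.

Now suppose that $H$ is not abelian, so that $r\ge1$ and $s\ge2$. Equation \eqref{eq:two} with $d=1$ says that $\alpha(H)+\sum_M\alpha(M)=N+(2^r-1)N/2$, where $M$ runs through the $2^s-1$ maximal subgroups of $H$. Equivalently,
\begin{equation}\label{eq:max}
\frac2{|H'|}+\sum_M\frac1{|M'|}=2^r+1.
\end{equation}
If no $M$ is abelian, then by \eqref{eq:rank} the left side is at most $1+(2^{r+1}-1)/2$, which is too small. So $H$ has an abelian maximal subgroup $A$. For $h\notin A$, the map $x\mapsto[x,h]$ is a homomorphism from $A$ onto $H'$ with kernel $Z(H)$. Hence $(H:Z(H))=2|H'|$.

Two distinct abelian maximal subgroups meet in a central subgroup of index $4$. So if $|H'|\ge4$, then $A$ is the only one. The left side of \eqref{eq:max} is then at most $\frac12+1+(2^{r+1}-2)/2$, which is again too small.

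If $|H'|=2$, then $H/Z(H)\simeq\Z_2\times\Z_2$. The abelian maximal subgroups are exactly the three which contain $Z(H)$, and all the others have $|M'|=2$. The left side of \eqref{eq:max} equals $1+3+(2^s-4)/2=2^{s-1}+2$. This is even, while the right side is odd.
\end{proof}

We now reduce positive characteristic to characteristic zero. In the next statement, the isomorphism $KP\simeq KP_0$ is due to Dokuchaev and Polcino Milies \cite{DM}; it also comes out of the proof.

\begin{proposition}\label{prop:modular}
Let $K$ be an algebraically closed field of characteristic $p>0$. Let $G=P_0\times L_0$, where $|P_0|=p^a$ and $|L_0|=\ell$ is prime to $p$. If $\kpar(G)\simeq\kpar(H)$, then $H=P\times L$ with $KP\simeq KP_0$ and $\kpar(L)\simeq\kpar(L_0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:dec}, every block of $\kpar(G)$ has the form $M_n(KD)$ with $D\le P_0$, and so has just one simple module. The algebra $KH$ is a direct summand of $\kpar(H)$, so its principal block has just one simple module. By a theorem of Brauer \cite[Corollary 6.13]{Nav}, this happens only if $H$ has a normal $p$-complement. Thus $H=L\rtimes P$ with $|L|=\ell$ and $|P|=p^a$.

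Call a block \emph{full of degree $n$} if it is isomorphic to $M_n(\Lambda)$, with $\Lambda$ local of dimension $p^a$. Such a block determines $n$ and $\Lambda$. Its simple module has dimension $n$, and the projective cover of that module has dimension $np^a$.

Let $S\le H$, and suppose that $KS$ has a full block of degree $n$, with simple module $V$. Let $W$ be a simple $K(S\cap L)$-submodule of $V$. The module induced from $W$ to $S$ is projective and maps onto $V$. Hence
\[
np^a\le|S|_p\dim W\le p^an.
\]
So $p^a$ divides $|S|$, and $n=\dim W$ divides $\ell$.

We claim that $P$ is normal. This is clear for $\ell\le2$, so let $\ell\ge3$. We count the full blocks of degree $\ell-1$ in $\kpar(H)$. If one lies in the summand of \eqref{eq:dec} indexed by $A$, then $p^a$ divides $|S(A)|$ and $\ell-1=m(A)n$ with $n\mid\ell$. So $n=1$ and $m(A)=\ell-1$. Since $|A|\le p^a\ell$, the group $S(A)$ is a Sylow $p$-subgroup, and $A$ is the complement of one of its right cosets. Conversely, each Sylow $p$-subgroup $S$ gives $\ell-1$ such complements containing $1$. They have stabilizer $S$, their classes have $\ell-1$ members, and each class gives one full block of degree $\ell-1$. So there are exactly $\nu_p(H)$ such blocks. The same count for $G$ gives $1$, and the claim follows.

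Thus $H=P\times L$. The sets $A$ with $S(A)\supseteq P$ are the sets $P\times\bar A$ with $1\in\bar A\subseteq L$. They satisfy $S(A)=P\times S(\bar A)$ and $m(A)=m(\bar A)$. Hence the sum of the full blocks of $\kpar(H)$ is $KP\otimes_K\kpar(L)$. For $G$ it is $KP_0\otimes_K\kpar(L_0)$. The algebras $\kpar(L)$ and $\kpar(L_0)$ are semisimple, so comparing the full blocks gives both isomorphisms.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a commutative ring with $1\ne0$, let $G$ be a finite group, and let $H$ be any group such that $\kpar(G)\simeq\kpar(H)$.
\begin{itemize}
\item[(a)] If $G$ is nilpotent, then $H$ is a finite nilpotent group.
\item[(b)] If $G$ is abelian, then $H\simeq G$.
\end{itemize}
\end{theorem}

\begin{proof}
The defining presentation shows that partial group algebras commute with change of coefficients. Passing to the algebraic closure of a residue field, we may assume that $K$ is an algebraically closed field. Then $H$ is finite and $|H|=|G|=N$.

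Suppose that the characteristic of $K$ does not divide $N$. For every subgroup $S$ of $G$ or $H$, the algebras $KS$ and $\C S$ are sums of matrix algebras of the same sizes. So $\Cpar(G)\simeq\Cpar(H)$ by \eqref{eq:dec}. Part (a) is trivial if $N$ is a power of $2$, and follows from Proposition~\ref{prop:nilpotent} otherwise. Let $G$ be abelian. If $N$ is a power of $2$, then $H$ is abelian by Proposition~\ref{prop:2groups}. If not, Proposition~\ref{prop:nilpotent} gives $\alpha(H)=\beta_N(G)=N$, and again $H$ is abelian. Now Theorem~\ref{thm:DEP}(b) gives $H\simeq G$.

Suppose that $K$ has characteristic $p$ dividing $N$. Write $G=P_0\times L_0$ and $H=P\times L$ as in Proposition~\ref{prop:modular}. The previous case applies to $L_0$ and $L$, which proves (a). If $G$ is abelian, it also gives $L\simeq L_0$, and $P$ is abelian because $KP\simeq KP_0$. Finally $P\simeq P_0$, as in Deskins' theorem \cite{Des}: the $p^i$-th powers in $KP$ span a subspace of dimension $|P^{p^i}|$, and these numbers determine $P$.
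\end{proof}

\begin{remark}
In part (a) one cannot conclude that $H\simeq G$. There are nonisomorphic groups of order $3^5$ with isomorphic partial group algebras over $\Q$; see \cite{DS2} and \cite{D}.
\end{remark}

\section{Some examples and remarks}\label{sec:examples}

The first two examples illustrate the invariants used in Lemma~\ref{lem:split} and Proposition~\ref{prop:2groups}.

\begin{example}
Let $G=\Z_3\times\Z_{2^a}$ and let $H=\Z_3\rtimes\Z_{2^a}$ be nonabelian. The difference $\beta_m(H)-\beta_m(G)$ is $2^{a+1}$ for $m=2^a$, is $-2^{a+1}$ for $m=3\cdot2^a$, and is zero otherwise. By \eqref{eq:an}, $a_n(G)=a_n(H)$ for every $n$ prime to $6$. So the modules of dimension prime to the group order detect neither commutativity nor nilpotency. The computation leading to \eqref{eq:last} gives $a_4(G)-a_4(H)=2^{a-1}$. For $a=1$ this agrees with the decompositions in the Introduction.
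\end{example}

\begin{example}
For $B=\Z_8$, $\Z_4\times\Z_2$ and $\Z_2\times\Z_2\times\Z_2$, the invariant $F_B(-1)$ equals $12$, $24$ and $72$ respectively. Both nonabelian groups of order $8$ have $F_B(t)=4-10t+4t^2$, and so $F_B(-1)=18$.
\end{example}

Part of Proposition~\ref{prop:nilpotent} holds for arbitrary finite groups. Let $\varphi$ be Euler's function and let $\tau$ count divisors. The inequality in the next statement holds for all but finitely many $\ell$.

\begin{proposition}
Let $G$ and $H$ be groups of order $N=p^a\ell$ with $\Cpar(G)\simeq\Cpar(H)$. Suppose that $p\nmid\ell$ and $\varphi(\ell)\ge12\,\tau(\ell)$. Then $\beta_m(G)=\beta_m(H)$ for all $m\le p^a$. In particular $\nu_p(G)=\nu_p(H)$, and the Sylow $p$-subgroups of $G$ are abelian if and only if those of $H$ are.
\end{proposition}

\begin{proof}
If the first assertion fails, the largest $E$ with $\delta(E)\ne0$ satisfies $E\ge\ell$. The interval $(E/2,E]$ contains at most $\tau(\ell)$ divisors of $N$, since no two of them have a power of $p$ as their ratio. The number $N$ has at most $2\tau(\ell)$ squarefree divisors. So, by inclusion and exclusion, the number of integers prime to $N$ in this interval is at least
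\[
\frac E2\cdot\frac{\varphi(N)}N-2\tau(\ell)\ge\frac{\varphi(\ell)}4-2\tau(\ell)\ge\tau(\ell).
\]
Let $e_1>e_2>\cdots$ be the divisors of $N$ in $[1,E]$, and let $n_1>n_2>\cdots$ be the integers prime to $N$ in $[1,E]$. By this count there is a least $k$ with $n_k>e_{k+1}$. Then $n_1\le e_1$, and $n_j<n_{j-1}\le e_j$ for $1<j\le k$.

The equations \eqref{eq:coprime} for $n_1,\dots,n_k$ involve only $\delta(e_1),\dots,\delta(e_k)$. By Gessel and Viennot \cite{GV}, $\det\big(\binom{x_i}{y_j}\big)>0$ for strictly decreasing sequences of nonnegative integers with $y_j\le x_j$ for all $j$. So the system is nonsingular and $\delta(E)=0$, a contradiction. The last assertion follows from Lemma~\ref{lem:sylow}(a).
\end{proof}

We do not know whether $\Cpar(G)$ determines $\C G$ for every finite group $G$. Among nilpotent groups, Theorem~\ref{thm:classification} leaves this question only for nonabelian $2$-groups. A positive answer for them would make the condition $\C G_2\simeq\C H_2$ in that theorem redundant.

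\end{document}
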